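\documentclass[aps,onecolumn,groupedaddress,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The fractional nonlinear $\PT$ dimer at long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Kerr dimer with coupling $V$, nonlinearity $\chi$ and balanced gain and loss $\epsilon$, evolving under a Caputo derivative of order $0<\alpha<1$. Earlier results on its nonlinear regime were numerical. We prove that every solution is bounded, even in the broken $\PT$ phase, and that its long-time power is $O(1/\chi)$. For $|\epsilon|<V$, an excitation that starts on one site can reach a nonzero stationary state only if $\chi\ge\chi_c=16(V^2-\epsilon^2)^{3/2}/(4V^2-3\epsilon^2)$, whatever the order $\alpha$. This threshold is sharp as $\alpha\to0$ when the initial site is not lossy. For weak gain/loss the trapped fraction is either $0$ or $\sqrt{V^2-\epsilon^2}/\chi$, and for every $\alpha$ both values occur. The final state is obtained in closed form. It has equal intensity on the two sites, so the trapping involves no localization.
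\end{abstract}

\maketitle

\section{Introduction}

A derivative of non-integer order makes the rate of change of a quantity depend on its whole history. It is therefore a common model of memory, for instance in anomalous transport\cite{podlubny,diethelm,metzler}. In terms of the fractional integral $I^\alpha f(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}f(s)\,ds$, the Caputo derivative of order $0<\alpha<1$ is $Df=I^{1-\alpha}f'$. An integration by parts gives
\be
Df(t)=\lambda(t)\,[f(t)-f(0)]+\cM f(t),\qquad \cM f(t)=\int_0^t[f(t)-f(t-s)]\,\nu(s)\,ds, \label{caputo}
\ee
where
\be
\nu(s)=\frac{\alpha\, s^{-1-\alpha}}{\Gamma(1-\alpha)},\qquad \lambda(t)=\int_t^\infty\nu(s)\,ds=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}.
\ee
Through the first term of Eq.(\ref{caputo}) the initial condition acts as a slowly fading force. The second term is dissipative\cite{bountis}. Stability can be studied by linearization\cite{cong} or with convex Lyapunov functions\cite{alikhanov,tuan}. Global questions are harder, since a bounded function whose Caputo derivative has a fixed sign need not converge\cite{ley}. For nonlinear Schr\"odinger equations with memory, the rigorous results include a continuum limit\cite{grande} and local well-posedness\cite{chorfi}.

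The dimer is the smallest discrete Schr\"odinger system, and for $\alpha=1$ it is well understood. An excitation placed on one site becomes selftrapped there when $\chi>4V$\cite{kenkre}. With balanced gain and loss the dimer is still integrable\cite{ramezani}, but large initial data grow exponentially however weak the gain is\cite{kpt}. Molina\cite{molina} introduced the fractional $\PT$ dimer. He solved its linear limit, where the amplitudes decay for $|\epsilon|<V$ and diverge for $|\epsilon|>V$. In the nonlinear case he found numerically a selftrapping transition near $\chi\sim4V$, past which the trapped fraction decreases with $\chi$. We know of no analytical treatment of these nonlinear observations.

In this work we show that the nonlinearity removes the divergent regime altogether (Theorem \ref{t1}). We then derive a threshold and the possible values of the trapped fraction (Theorem \ref{t2}). Finally we prove that trapping does occur and compute the final state (Theorem \ref{t3}).

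\section{The fractional dimer}

The evolution equations of Ref.~\cite{molina} are
\be
\begin{aligned}
iDC_1+i\epsilon C_1+VC_2+\chi|C_1|^2C_1&=0,\\
iDC_2-i\epsilon C_2+VC_1+\chi|C_2|^2C_2&=0,
\end{aligned}\label{dimer}
\ee
so site 1 is lossy for $\epsilon>0$. We take $V,\chi>0$. The sign of $\chi$ can be reversed by $(C_1,C_2)\to(\bar C_1,-\bar C_2)$. Put $\gamma=\epsilon/V$, $a=\sqrt{\chi/V}$ and $u_j=aC_j$, and measure time in units of $V^{-1/\alpha}$. Then
\be
Du=F(u),\qquad F(u)=\big(-\gamma u_1+iu_2+i|u_1|^2u_1,\ \ \gamma u_2+iu_1+i|u_2|^2u_2\big). \label{scaled}
\ee
We write $u_0=u(0)$, $N=|u|^2$, $n_j=|u_j|^2$ and $z=n_2-n_1$. We regard $\mathbb{C}^2$ as $\mathbb{R}^4$, and a dot denotes the real scalar product. The letters $K,c$ denote positive constants that may change from line to line.

Equation (\ref{scaled}) has a unique solution, which can be continued as long as it is bounded. It is $C^1$ for $t>0$, with an integrable derivative at $t=0$\cite{diethelm,miller}. For a constant matrix $A$, the Laplace transform shows that $Dw=Aw+f$ is equivalent to
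\be
w(t)=E_\alpha(At^\alpha)w(0)+\int_0^tG_A(s)f(t-s)\,ds,\qquad G_A(s)=s^{\alpha-1}E_{\alpha,\alpha}(As^\alpha). \label{duhamel}
\ee
Here $E_\alpha$ and $E_{\alpha,\alpha}$ are Mittag-Leffler functions, and $G_A$ has transform $(q^\alpha-A)^{-1}$.

Extend $u$ by $u_0$ to negative times. For a smooth real function $\Phi$ let $B_\Phi(\xi',\xi)=\Phi(\xi')-\Phi(\xi)-\nabla\Phi(\xi)\cdot(\xi'-\xi)$. Equation (\ref{caputo}) gives the known chain rule\cite{alikhanov,tuan}
\be
D\Phi(u)=\nabla\Phi(u)\cdot F(u)-\int_0^\infty B_\Phi\big(u(t-s),u(t)\big)\,\nu(s)\,ds. \label{chain}
\ee
In particular
\be
DN=2\gamma z-\cD,\qquad \cD(t)=\int_0^\infty|u(t)-u(t-s)|^2\,\nu(s)\,ds. \label{balance}
\ee

We need a lower bound for the dissipation $\cD$. The function $E(r)=E_\alpha(-r)$ is completely monotone\cite{pollard}, and both $rE(r)$ and $-r^2E'(r)$ tend to $1/\Gamma(1-\alpha)$ as $r\to\infty$\cite{podlubny}. For $\mu>0$ let $e_\mu(t)=E(\mu t^\alpha)$. Then $h_\mu=-e_\mu'$ is a probability density on $(0,\infty)$, and Eq.(\ref{duhamel}) with $A=-\mu$ reads
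\be
u(t)=e_\mu(t)u_0+\int_0^th_\mu(s)\,[u+F(u)/\mu](t-s)\,ds. \label{mean}
\ee
Since $e_\mu$ decreases and $\mu I^\alpha e_\mu=1-e_\mu\le1$, we have $rE(r)\le\Gamma(1+\alpha)\le1$. Convexity then gives $-E'(r)\le2E(r/2)/r\le4/r^2$. As $\Gamma(1-\alpha)\le1/(1-\alpha)$, it follows that
\be
e_\mu(t)\le\frac1{\mu t^\alpha},\qquad \mu h_\mu\le\kappa\nu\ \ \text{with}\ \ \kappa=\frac4{1-\alpha},\qquad \lim_{\mu\to\infty}\mu h_\mu(s)=\nu(s). \label{hbound}
\ee

\begin{lemma}\label{l1}
Let $\Lambda=1+|\gamma|$ and $L=3R+\Lambda$. If $N\le R$ on $[0,t]$, then
\be
[1-e_L(t)]^2\,|F(u(t))|^2\le4\kappa L\,\cD(t). \label{key}
\ee
If $u$ is bounded on $[0,\infty)$ and $\limsup N<R$, then $|F(u(t))|^2\le4\kappa L\,\cD(t)+o(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Equation (\ref{mean}) with $\mu=L$ can be rearranged as
\[
[1-e_L(t)]F(u(t))=L\int_0^\infty h_L(s)[u(t)-u(t-s)]\,ds+\int_0^th_L(s)[F(u(t))-F(u(t-s))]\,ds.
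\]
The field $F$ is $L$-Lipschitz on $\{N\le R\}$. By Cauchy--Schwarz and Eq.(\ref{hbound}), the right side has modulus at most $2L(\kappa\cD/L)^{1/2}$. In the second case the Lipschitz bound can fail only while $t-s$ lies in a fixed initial interval. The weight of that interval tends to zero, and so does $e_L(t)$.
\end{proof}

The next lemma adapts the approximate maximum principle of Omori\cite{omori}.

\begin{lemma}\label{l2}
Let $f$ be real, bounded, continuous on $[0,\infty)$ and $C^1$ for $t>0$. There are times $t_k\to\infty$, called peak times of $f$, such that $f(t_k)\to\limsup f$ and $\cM f(t_k)\ge-o(\lambda(t_k))$.
\end{lemma}

\begin{proof}
Take $T_k\to\infty$ with $f(T_k)\to\limsup f$, and set $\delta_k=2[\sup_{t\ge\sqrt{T_k}}f-f(T_k)]+1/k$, which tends to $0$. Let $t_k$ maximize $f(t)+\delta_kt/T_k$ on $[\sqrt{T_k},T_k]$. Comparison with $t=T_k$ gives $f(t_k)\ge f(T_k)$ and $t_k\ge T_k/2$. Moreover
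\[
\cM f(t_k)\ge-\frac{\delta_k}{T_k}\int_0^{t_k}s\,\nu(s)\,ds-2\sup|f|\int_{t_k-\sqrt{T_k}}^{t_k}\nu(s)\,ds=-o(\lambda(t_k)).\qedhere
\]
\end{proof}

\subsection{The $\PT$ dimer at arbitrary gain/loss}

A large amplitude has a rapidly rotating phase, and by Lemma \ref{l1} the memory turns this rotation into a loss. That loss eventually exceeds any linear gain.

\begin{theorem}\label{t1}
For every $0<\alpha<1$, every real $\epsilon$ and all initial data, the solution of Eq.(\ref{dimer}) is global and bounded. The power $|C|^2=|C_1|^2+|C_2|^2$ satisfies
\be
\limsup_{t\to\infty}|C|^2\le\frac1\chi\Big(5V+\frac{400|\epsilon|}{1-\alpha}\Big),\qquad
\limsup_{T\to\infty}\frac1T\int_0^T|C|^2dt\le\frac{V+\sqrt{V^2+\epsilon^2\tan^2(\pi\alpha/2)}}{\chi}. \label{bounds}
\ee
\end{theorem}

Theorem \ref{t3} shows that the second bound is attained for $\epsilon=0$.

\begin{proof}
We have $\sqrt N(N/2-\Lambda)\le|F|\le\sqrt N(N+\Lambda)$. Let $m=1+|u_0|$. From $u=u_0+I^\alpha F(u)$ and $\Gamma(1+\alpha)>1/2$ we get $|u|\le2m$ for $t^\alpha\le1/(16m^2+4\Lambda)$.

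Suppose that $R=N(t)=\max_{[0,t]}N\ge12m^2+3\Lambda$. Then $t$ lies beyond this initial interval, so $Lt^\alpha\ge2$ and $e_L(t)\le1/2$. Also $DN(t)\ge0$, so $\cD(t)\le2|\gamma|R$ by Eq.(\ref{balance}). Equation (\ref{key}) gives $(R/2-\Lambda)^2\le32\kappa|\gamma|(3R+\Lambda)$, which bounds $R$. Thus the solution is global, and
\be
\sup_t|u(t)|\le K(\alpha,\gamma)\,(1+|u_0|). \label{sup}
\ee

At peak times of $N$ we have $\cD\le2|\gamma|N+o(1)$. Let $X=\frac12\limsup N-\Lambda$. If $X>0$, the second part of Lemma \ref{l1} with $R\downarrow\limsup N$ gives $X^2\le8\kappa|\gamma|(6X+7\Lambda)$. Hence $X\le48\kappa|\gamma|+7\Lambda/6$, which implies the first bound.

For the second bound we use a frequency-domain argument, as in Ref.~\cite{nohel}. Let $f=F(u)$ on $[0,T]$ and $f=0$ elsewhere. By Plancherel's theorem
\[
Z=\int_0^T\sum_j\overline{[u_j-u_j(0)]}\,F_j(u)\,dt=\frac1{2\pi}\int_{\mathbb R}\overline{(i\xi)^{-\alpha}}\;|\hat f(\xi)|^2\,d\xi .
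\]
Therefore $\im Z\le\tau\re Z$, with $\tau=\tan(\pi\alpha/2)$. The terms containing $u_j(0)$ are $O(T^{1-\alpha})$, because $\int_0^TF\,dt=I^{1-\alpha}(u-u_0)(T)$. Further,
\[
\sum_j\bar u_jF_j=\gamma z+i\big[2\re\bar u_1u_2+(N^2+z^2)/2\big],\qquad 2\re\bar u_1u_2\ge-N.
\]
The averages over $[0,T]$ thus obey $\langle N\rangle_T^2-2\langle N\rangle_T\le\langle2\tau\gamma z-z^2\rangle_T+o(1)\le\tau^2\gamma^2+o(1)$, which gives the second bound.
\end{proof}

\subsection{The $\PT$ dimer below threshold}

From now on $|\epsilon|<V$ and $C(0)=(1,0)$, that is, $u_0=(a,0)$. Define
\be
g=\sqrt{1-\gamma^2},\qquad W_*=1+3g^2,\qquad \chi_c=\frac{16g^3}{W_*}\,V=\frac{16\,(V^2-\epsilon^2)^{3/2}}{4V^2-3\epsilon^2}. \label{chic}
\ee
A nonzero root of $F$ satisfies $(\gamma-in_1)(\gamma+in_2)=1$ and $n_2=(\gamma^2+n_1^2)n_1$, which force $n_1=n_2=g$. The stationary states are therefore $u=0$ and the circle
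\be
\cS=\{u:\ n_1=g,\ \ u_2=-(g+i\gamma)u_1\}.
\ee
As in Ref.~\cite{molina}, the trapped fraction at site $j$ is $\langle|C_j|^2\rangle=\lim_{T\to\infty}T^{-1}\int_0^T|C_j|^2dt$.

\begin{theorem}\label{t2}
Let $0<\alpha<1$.

(a) If $\operatorname{dist}(u(t),\cS)\to0$, then $\chi\ge\chi_c$.

(b) There is an absolute constant $c_*>0$ such that for $|\epsilon|\le c_*(1-\alpha)V$ and every $\chi>0$, either $C(t)\to0$, or else $\chi\ge\chi_c$ and
\be
\langle|C_1|^2\rangle=\langle|C_2|^2\rangle=\frac{\sqrt{V^2-\epsilon^2}}{\chi}. \label{fraction}
\ee
\end{theorem}

\begin{proof}
We use the two constants of motion of the standard dimer\cite{ramezani}. Write $\zeta=1-u_1\bar u_2=\rho e^{i\phi}$. The derivatives of $\zeta$ and $N$ along $F$ are $-iz\zeta$ and $2\gamma z$. Hence $\rho$ and $Q_0=N+2\gamma\phi$ have zero derivative along $F$ where $\re\zeta>0$. On $\cS$,
\[
\zeta=1+g^2-i\gamma g,\qquad\rho^2=W_*,\qquad\nabla\rho^2\cdot u=8g^2,\qquad|\nabla\rho^2\cdot u_0|\le2a\sqrt{gW_*}.
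\]
So $\chi\ge\chi_c$ follows once we find $u_*\in\cS$ with
\be
\nabla\rho^2(u_*)\cdot(u_*-u_0)\le0. \label{select}
\ee

Let $\Phi$ be smooth, with $\nabla\Phi\cdot F=0$ near $\cS$ and $B_\Phi(u(s),u(t))\ge0$ for all large $s,t$. Suppose $u(t_k)\to u_*\in\cS$ along peak times of $\Phi(u)$. At these times Eq.(\ref{caputo}) gives
\[
0=\nabla\Phi(u)\cdot Du=\lambda\,\nabla\Phi(u)\cdot(u-u_0)+\cM[\Phi(u)]+\int_0^{t_k}B_\Phi\big(u(t_k-s),u(t_k)\big)\nu(s)\,ds.
\]
The last integral is at least $-Kt_k^{-1-\alpha}$. Dividing by $\lambda(t_k)$ and using Lemma \ref{l2}, we obtain
\be
\nabla\Phi(u_*)\cdot(u_*-u_0)\le0. \label{select2}
\ee

(a) Near $\cS$ take as coordinates $\rho,\phi,z$ and the overall phase. Then $Q_0=(4|1-\zeta|^2+z^2)^{1/2}+2\gamma\phi$. On $\cS$ one finds $\partial_\phi Q_0=\partial_zQ_0=\partial_\phi\partial_zQ_0=0$, $\partial_\phi^2Q_0=4g$ and $\partial_z^2Q_0=1/(2g)$. The local minimum $Q_{\min}(\rho)$ of $Q_0$ over $(\phi,z)$ is therefore smooth. The function
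\[
H=Q_0-Q_{\min}(\rho)+(\rho-\sqrt{W_*})^2
\]
has zero derivative along $F$. On $\cS$ it vanishes together with its gradient, and its Hessian is nonnegative with kernel spanned by $iu$. By phase invariance, the Hessian of $\rho^2$ in the direction $iu$ equals $\nabla\rho^2\cdot u=8g^2>0$.

Thus $\Phi=\rho^2+KH$ has a positive definite Hessian on $\cS$ if $K$ is large. For $\xi\in\cS$ we also have $B_\Phi(e^{i\theta}\xi,\xi)=8g^2(1-\cos\theta)$. It follows that $B_\Phi\ge0$ for all pairs of points in a thin neighborhood of $\cS$: the Hessian controls close pairs, and continuity controls the others. Extend $\Phi$ smoothly to $\mathbb C^2$. Since $\nabla\Phi=\nabla\rho^2$ on $\cS$, Eq.(\ref{select2}) gives Eq.(\ref{select}).

(b) The open set $\mathcal U=\{\re\zeta>1/2,\ N<3\}$ contains all stationary states. Fix a smooth, compactly supported function $\Theta$ equal to $\phi$ on $\mathcal U$, and let $Q=N+2\gamma\Theta$. If $c_*$ is small, then $B_Q(\xi',\xi)\ge|\xi'-\xi|^2/2$, and in particular $Q\ge N/2$. Also $\limsup N\le6$ by Theorem \ref{t1}, so Lemma \ref{l1} gives
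\be
|F(u(t))|^2\le92\kappa\,\cD(t)+o(1). \label{key2}
\ee
On $\mathcal U$ we have $\nabla Q\cdot F=0$. On $\{N\le7\}\setminus\mathcal U$ we have $|\nabla Q\cdot F|\le K|\gamma|$ and $|F|\ge c$, with absolute constants for $|\gamma|\le1/2$. At late times spent outside $\mathcal U$, Eq.(\ref{key2}) then gives $\cD\ge c(1-\alpha)$. For small $c_*$, Eq.(\ref{chain}) yields
\be
DQ(u)\le-\cD/4\quad\text{for all large }t. \label{lyap}
\ee

At peak times of $Q(u)$, Eqs.(\ref{lyap}) and (\ref{key2}) give $F(u(t_k))\to0$. Along a subsequence $u(t_k)$ tends to a stationary state $u_*$, and $\limsup Q(u)=Q(u_*)$. If $u_*=0$, then $u\to0$. If $u_*\in\cS$, then Eq.(\ref{select2}) holds with $\Phi=Q$. The vector $\nabla Q(u_*)$ is parallel to $\nabla\rho^2(u_*)$ by the computation in (a). The factor is positive, because $\nabla Q(u_*)\cdot u_*>0$ by convexity. Hence $\chi\ge\chi_c$.

It remains to prove Eq.(\ref{fraction}) when $u\not\to0$. Since $\int_0^TDQ(u)\,dt=O(T^{1-\alpha})$, Eqs.(\ref{lyap}) and (\ref{key2}) give $\langle|F(u)|^2\rangle=0$. The times spent outside any neighborhood of $\{0\}\cup\cS$ therefore have density zero. We show that the same holds for the times spent near $0$.

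The matrix $A=F'(0)$ has eigenvalues $\pm ig$, so $E_\alpha(At^\alpha)\to0$ and $G_A$ is integrable\cite{podlubny,cong}. By Eq.(\ref{duhamel}),
\[
|u(t)|\le o(1)+\int_0^t|G_A(s)|\,|u(t-s)|^3ds.
\]
Choose $\delta<\sqrt g/2$ with $\delta^2\int_0^\infty|G_A|\le1/4$, and $\ell$ with $\sup|u|^3\int_\ell^\infty|G_A|\le\delta/4$. If $|u|\le\delta$ on a late interval of length $\ell$, this bound persists forever. Then $\limsup|u|\le\frac14\limsup|u|$ and $u\to0$, which is excluded. So whenever $|u(t)|\le\delta/2$ at a late time, $|u|$ has crossed $[\delta/2,\delta]$ during $[t-\ell,t]$. By Eq.(\ref{mean}), $u$ is uniformly continuous, so the crossing takes at least a fixed time. The times spent in this shell have density zero, and by Fubini's theorem so do the times with $|u|\le\delta/2$. Hence $\langle n_1\rangle=\langle n_2\rangle=g$.
\end{proof}

\subsection{The $\PT$ dimer above threshold}

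We now show that the nonzero value in Theorem \ref{t2} is realized. The principle of linearized stability does not apply on $\cS$, where $F'$ has a double zero eigenvalue. The fading force in Eq.(\ref{caputo}) splits this eigenvalue, and we will see that the splitting is enough to hold the solution.

\begin{theorem}\label{t3}
Assume one of the following.

(i) Either $-V<\epsilon\le0$ and $\chi>\chi_c$, or $0<\epsilon<V$ and $\chi>4V$. The order $\alpha$ is sufficiently small, depending on $\epsilon/V$ and $\chi/V$.

(ii) The order $0<\alpha<1$ is arbitrary, $|\epsilon|\le V/\sqrt2$ and $|\epsilon|<\sqrt3\,V\cos(\pi\alpha/2)$. The ratio $\chi/V$ is sufficiently large, depending on $\alpha$ and $\epsilon/V$.

Then $C_j(t)=C_j(\infty)+O(t^{-\alpha})$, where
\be
C_1(\infty)=\frac1{2+b_*(\gamma-2ig)},\qquad C_2(\infty)=-(g+i\gamma)\,C_1(\infty),\qquad b_*=\sqrt{\frac{\chi-\chi_c}{gW_*V}}-\frac{2\gamma}{W_*}. \label{limit}
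\ee
In particular $|C_1(\infty)|^2=|C_2(\infty)|^2=\sqrt{V^2-\epsilon^2}/\chi$.
\end{theorem}

Case (ii) includes $\alpha=0.8$, $\epsilon=V/2$, the values used for the trapping curve in Ref.~\cite{molina}. For $\epsilon=0$ the limit is
\be
C_1(\infty)=-C_2(\infty)=\frac{2V+i\sqrt{V(\chi-4V)}}{\chi}.
\ee

The proof has four steps. We put
\be
\eta=a\lambda,\qquad\omega=\frac{\eta}{1+\eta},\qquad\varrho=\frac\alpha a .
\ee
The small parameter is $\varrho$ in both cases. In case (i), $\gamma$ and $a$ are fixed and constants are independent of small $\alpha$. In case (ii), $\gamma$ and $\alpha$ are fixed and constants are independent of large $a$. In that case Steps 1 and 2 concern only the range $\eta\le2\eta_0$, where $\eta_0(\alpha,\gamma)\ge1$ comes from Lemma \ref{l4}.

\medskip\noindent\emph{Step 1: the quasi-static branch.} Dropping $\cM u$ from Eq.(\ref{scaled}) leaves the algebraic equation
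\be
F(v)=\lambda\,(v-u_0). \label{qs}
\ee
Let $n=|v_2|^2$ and
\[
x=n^2,\qquad p=\lambda-\gamma,\qquad M=p^2+x=1+d,\qquad b=d/\lambda,\qquad W=1+x(3+d),
\]
so that $x=g^2+\lambda(b+2\gamma-\lambda)$. The second component of Eq.(\ref{qs}) is $iv_1=(p-in)v_2$, which gives $|v_1|^2=nM$. The first component is $v_2=i\lambda a/P$, with
\[
P=1+(\lambda+\gamma-inM)(p-in)=\lambda\,[\,2(p-in)-b(1+x+inp)\,].
\]
Thus Eq.(\ref{qs}) reduces to the scalar equation
\be
\cF\equiv n|P|^2/\lambda^2=n\,(Wb^2+4\gamma b+4)=a^2. \label{scalar}
\ee
At $\lambda=0$ it reads $g(W_*b+2\gamma)^2/W_*+\chi_c/V=a^2$. Its larger root is $b_*$, which is simple, and the corresponding $v/a$ is the state (\ref{limit}).

We also need $\Delta(\sigma)=\det(\sigma-F'(v))$. In the variables $(\xi_1,\bar\xi_1,\xi_2,\bar\xi_2)$, the matrix $\sigma-F'(v)$ has off-diagonal blocks $-i\Sigma$, where $\Sigma=\operatorname{diag}(1,-1)$, and diagonal blocks
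\[
T_j=\begin{pmatrix}\sigma\pm\gamma-2i|v_j|^2&-iv_j^2\\ i\bar v_j^2&\sigma\pm\gamma+2i|v_j|^2\end{pmatrix},
\]
with the upper sign for $j=1$. So $\Delta=\det T_1\det T_2+\operatorname{tr}(T_1\Sigma T_2\Sigma)+1$. Using $\re(v_1\bar v_2)^2=x(x-p^2)$ we find $\Delta=\sigma^4+c_2\sigma^2+c_1\sigma+c_0$, where
\be
\begin{gathered}
c_2=2g^2+3x(M^2+1),\qquad c_1=-6\gamma x(M^2-1),\\
c_0=g^4+3\gamma^2x(M^2+1)+9x^2M^2-6xM-4x^2.
\end{gathered}\label{coef}
\ee
Since $|P|^2=(\lambda^2+g^2)^2+x[(\lambda+\gamma)^2+M^3-2M]$, both $\lambda^2\partial_n\cF$ and $\Delta(\lambda)$ equal
\[
(\lambda^2+g^2)^2+3x[(\lambda+\gamma)^2+M^3-2M]+x^2(6M^2-4).
\]
Insert $(\lambda+\gamma)^2=M-x+4\gamma\lambda$ and put $y=\lambda^2+g^2-x=2\lambda^2-2\gamma\lambda-d$. The result is
\be
\lambda^2\partial_n\cF=\Delta(\lambda)=y^2+4x\,[\lambda^2+2\gamma\lambda+d(1+3x)]+xd^2(9+3d+6x). \label{ident}
\ee

\emph{Case (i).} Let $b_0=2\max(-\gamma,0)/W_*$. We claim that
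\be
\Delta(\sigma)>0\quad\text{whenever}\quad\sigma\ge\lambda>0,\quad x>0,\quad b\ge b_0. \label{positive}
\ee
For $\gamma\ge0$, Eq.(\ref{ident}) gives $\Delta(\lambda)>9xd^2$. With $r=\sigma-\lambda$,
\[
\Delta(\sigma)-\Delta(\lambda)\ge3x[(M^2+1)r^2-2(M^2-1)r]\ge-3x\frac{(M^2-1)^2}{M^2+1}\ge-6xd^2,
\]
and the claim follows.

For $\gamma<0$ we have $c_1\ge0$, so it suffices to take $\sigma=\lambda$. Here $2\gamma\lambda+d(1+3x)\ge3b_0\lambda(x-g^2)$, which settles the case $x\ge g^2$. For $x<g^2$, use $x-g^2\ge-y$ to get
\[
\Delta(\lambda)\ge y^2-12xb_0\,\lambda y+x(4+9b_0^2)\lambda^2 .
\]
This quadratic form in $(y,\lambda)$ is positive definite if $36g^2b_0^2<4+9b_0^2$. That inequality is equivalent to $45g^4-39g^2+10>0$, which always holds. This proves Eq.(\ref{positive}).

For fixed $\lambda>0$ the conditions $x>0$, $b>b_0$ define a half-line in $n$, on which $\partial_n\cF>0$ and $\cF\to\infty$. At its left end $\cF<a^2$. This is clear if $x=0$ there. If $b=b_0$ there and $\gamma\ge0$, then $\cF=4n\le4$. If $b=b_0$ and $\gamma<0$, then $x\le g^2(1-3d)$, so $n\le g$, $W\le W_*$ and $\cF\le\chi_c/V$.

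Hence Eq.(\ref{scalar}) has a unique root on this half-line, and it is smooth in $\lambda$. By uniqueness it agrees for small $\lambda$ with the smooth continuation of $b_*$. For large $\lambda$ the half-line is all of $n>0$, and the root agrees with the solution of $v=u_0+F(v)/\lambda$ that is smooth in $1/\lambda$. So $v$ is a smooth function of $\omega\in[0,1]$, equal to $u_0$ at $\omega=1$.

\emph{Case (ii).} Put $\beta=b/a$, so that $d=\eta\beta$ and $\lambda=\eta/a$. Equation (\ref{scalar}) becomes $n(W\beta^2+4\gamma\beta/a+4/a^2)=1$. At $1/a=0$ it is $nW\beta^2=1$ with $x=g^2+\eta\beta$. This has a unique positive root for each $\eta\ge0$, and the root is simple. By the implicit function theorem $\beta$ is smooth in $(\eta,1/a)$ for $0\le\eta\le2\eta_0$ and small $1/a\ge0$. The same holds for $P/\eta\ne0$, and hence for $v$. At $1/a=0$ the branch solves $F(v)+(\eta,0)=0$.

\medskip\noindent\emph{Step 2: the spectrum along the branch.} We show that for some $\theta_0\in(0,\pi/2)$, with $\theta_0>\pi\alpha/2$ in case (ii),
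\be
|\Delta(\sigma)|\ge c\,(\omega+|\sigma|^2)(1+|\sigma|^2)\quad\text{for}\quad|\sigma|\ge\lambda,\quad|\arg\sigma|\le\theta_0. \label{gap}
\ee
As $\eta\to0$, Eqs.(\ref{coef}) and (\ref{ident}) give $c_2=8g^2+O(\eta)$, $c_1=O(\eta)$ and $c_0=\Omega\eta+O(\eta^2)$. Here $\Omega=4g^2(W_*b_*+2\gamma)/a$ lies between two positive constants. Therefore
\[
\Delta(\sigma)=(\sigma^2+\mu_1)(\sigma^2+\mu_2)+O\big(\eta(\eta+|\sigma|+|\sigma|^2)\big),
\]
with positive $\mu_1\sim\Omega\eta/8g^2$ and $\mu_2\sim8g^2$. This proves Eq.(\ref{gap}) for small $\eta$ and any fixed $\theta_0<\pi/2$. The bound is also clear for large $|\sigma|$, because $v$ is bounded. In case (i) the remaining compact range is covered by Eq.(\ref{positive}), if $\theta_0$ is small.

In case (ii), by compactness, it suffices to locate the roots for $1/a=0$ and $\eta>0$. There $\lambda=0$, $d>0$, $g^2\ge\gamma^2$ and $d+\frac12\le x\le M$. Let $Y=9x^2d^2(2+d)^2$, so that $c_1^2=4\gamma^2Y$. Equations (\ref{coef}) and (\ref{ident}) give
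\[
\begin{gathered}
c_2\le x(8+6d+3d^2),\qquad c_0\ge xd(10+24d+9d^2),\\
c_2^2-4c_0=Y+12x(M^2+1)(g^2-\gamma^2)+24xM+16x^2\ge Y+40x^2.
\end{gathered}
\]
Factor $\Delta=(\sigma^2-2r\sigma+m)(\sigma^2+2r\sigma+m')$ over the reals. Then $S=m+m'=c_2+4r^2$, $mm'=c_0$ and $r^2(S^2-4c_0)=\gamma^2Y$. So $m,m'\ge c_0/S>0$, and
\[
\frac{r^2}{\min(m,m')}\le\frac{\gamma^2YS}{c_0(S^2-4c_0)}\le\frac{\gamma^2Yc_2}{c_0(c_2^2-4c_0)}\le\frac{\gamma^2}3 .
\]
The last inequality holds because
\[
\begin{gathered}
(10+24d+9d^2)\,[9d^2(2+d)^2+40]-27d(2+d)^2(8+6d+3d^2)\\
=400+792(d^4-d^2)+96d+36d^3+459d^5+81d^6>0 .
\end{gathered}
\]
Thus the roots are non-real and satisfy $|\cos\arg\sigma|\le|\gamma|/\sqrt3<\cos(\pi\alpha/2)$. This completes the proof of Eq.(\ref{gap}).

\medskip\noindent\emph{Step 3: the initial transient in case (ii).} We must show that $u$ reaches the branch. We use the rescaling method of Gidas and Spruck\cite{gidas}. Given a bounded $f$, call a bounded continuous function $U$ on $(-\infty,0]$ an \emph{ancient solution} of $DU=f$ if
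\be
U(\tau)=\int_0^\infty h_\mu(s)\,[U+f/\mu](\tau-s)\,ds\quad\text{for all }\mu>0,\ \tau\le0. \label{ancient}
\ee
This notion is linear and is preserved by shifts to the past. A dilation $\tau\to r\tau$ multiplies $f$ by $r^\alpha$. Since $h_\mu$ is integrable, families with $U$ and $f$ uniformly bounded are equicontinuous, and Eq.(\ref{ancient}) passes to locally uniform limits.

\begin{lemma}\label{l3}
Let $J:\mathbb C\to\mathbb R$ be smooth and strictly convex, with its minimum at $Z_*$. Let $Z_k$ be uniformly bounded ancient solutions of $DZ_k=i\nabla J(Z_k)+f_k$, with $\sup|f_k|\to0$. Then $Z_k\to Z_*$ uniformly.
\end{lemma}

\begin{proof}
Shift each $Z_k$ so that $J(Z_k(0))$ is within $1/k$ of the original supremum of $J(Z_k)$. Any subsequential limit $Z$ solves $DZ=i\nabla J(Z)$, and $J(Z)$ is largest at $\xi=Z(0)$. By Eq.(\ref{ancient}),
\[
\int_0^\infty\mu h_\mu(s)\,\nabla J(\xi)\cdot[\xi-Z(-s)]\,ds=\int_0^\infty h_\mu(s)\,\nabla J(\xi)\cdot i\nabla J(Z(-s))\,ds .
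\]
As $\mu\to\infty$ the right side tends to $\nabla J(\xi)\cdot i\nabla J(\xi)=0$. By strict convexity the left integrand is positive wherever $Z(-s)\ne\xi$. Fatou's lemma and Eq.(\ref{hbound}) give $Z\equiv\xi$, and then $\nabla J(\xi)=0$. Hence $\sup J(Z_k)\to\min J$.
\end{proof}

The lemma applies to $DZ=i|Z|^2Z+r$ with real $r$. There $J=|Z|^4/4-r\im Z$ and $Z_*=ir^{1/3}$, with the real cube root.

\begin{lemma}\label{l4}
Fix $\alpha$ and $\gamma$.

(a) There is $\eta_0\ge1$ such that, for each constant $\eta\ge\eta_0$, the equation $DU=F(U)+(\eta,0)$ has at most one ancient solution.

(b) $|u(t)|^3\le K[1+\eta(t)]$ for all $t>0$ and $a\ge1$.

(c) As $a\to\infty$, $u(t)-v(\lambda(t))\to0$ uniformly for $\eta_0\le\eta(t)\le2\eta_0$.
\end{lemma}

\begin{proof}
(a) Consider ancient solutions along a sequence $\eta\to\infty$, passing to subsequences as needed. Let $S=\max(\sup|U|,\eta^{1/3})$ and $\eta/S^3\to r$. Lemma \ref{l3}, applied to each component of $S^{-1}U(S^{-2/\alpha}\tau)$, gives $U/S\to(ir^{1/3},0)$ uniformly. The definition of $S$ forces $r=1$, so $U_1=\eta^{1/3}(i+o(1))$. Now $DU_2=i|U_2|^2U_2+\gamma U_2-\eta^{1/3}(1+o(1))$, and the same argument gives $U_2=\eta^{1/9}(-i+o(1))$.

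Suppose there are two distinct solutions for each $\eta$ in the sequence. Choose the component $j$ of their difference with the larger supremum, and normalize it to a function $Z$ with $\sup|Z|=1$. Then $DZ=im_j(2Z-\bar Z+o(1))+O(1)$, where $m_1=\eta^{2/3}$ and $m_2=\eta^{2/9}$. After a dilation, Lemma \ref{l3} with $J=[(\re Z)^2+3(\im Z)^2]/2$ gives $\sup|Z|\to0$, a contradiction.

For (b) and (c) we use the following limit. Suppose solutions $u$, times $t_k$ and numbers $S\ge1$, all depending on $k$, satisfy
\be
T=S^{2/\alpha}t_k\to\infty,\qquad\eta(t_k)/S^3\to r,\qquad|u(s)|^3\le KS^3(t_k/s)^\alpha\quad(0<s\le t_k). \label{rescale}
\ee
Put $U(\tau)=u(t_k+S^{-2/\alpha}\tau)/S$ and $F_S(U)=F(SU)/S^3$. Equation (\ref{mean}) becomes
\[
U(\tau)=e_\mu(T+\tau)\frac{u_0}S+\int_0^{T+\tau}h_\mu(s)\,[U+F_S(U)/\mu](\tau-s)\,ds .
\]
For $\tau$ in a bounded set, the first term tends to $(r,0)/\mu$. The range $s>T/2$ contributes $O(T^{-\alpha})$, by Eqs.(\ref{hbound}) and (\ref{rescale}). In the remaining range the bracket is uniformly bounded, so that part of the integral is equicontinuous in $\tau$. A subsequence therefore converges locally uniformly to an ancient solution of $DU=\lim F_S(U)+(r,0)$.

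(b) Suppose that $K_k=\sup_t|u|^3/(1+\eta)\to\infty$ along a sequence of values of $a$. Choose $t_k$ such that $S=|u(t_k)|$ obeys $S^3\ge K_k[1+\eta(t_k)]/2$. Then $S\to\infty$, and the last two conditions in Eq.(\ref{rescale}) hold with $r=0$. By Eq.(\ref{sup}), $S\le Ka$, so $\lambda(t_k)/S^2\le K\eta(t_k)/S^3\to0$, which is the first condition. The limit solves $DU_j=i|U_j|^2U_j$ with $|U(0)|=1$. This contradicts Lemma \ref{l3}.

(c) Let $a\to\infty$ and $\eta(t_k)\to r\in[\eta_0,2\eta_0]$. By (b), Eq.(\ref{rescale}) holds with $S=1$. By (a), the limit is the constant solution found in Step 1 at $1/a=0$.
\end{proof}

\noindent\emph{Step 4: tracking the branch.} In case (i) let $t_1=0$, and in case (ii) define $t_1$ by $\eta(t_1)=\eta_0$. Let $v(t)$ be the branch at $\lambda(t)$ for $t\ge t_1/2$, and keep it constant for earlier times. By Step 1, $|v(s)-v(t)|\le K[\omega(s)-\omega(t)]$ for $s\le t$. Also
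\be
\omega(s)-\omega(t)\le\frac{\omega(t)}{1+\eta(t)}\,[(t/s)^\alpha-1]. \label{slow}
\ee
Integration against $\nu$ gives $|\cM v|\le K\alpha\lambda\omega/(1+\eta)=K\varrho\,\omega^2$.

Let $w=u-v$. Fix $t>0$ with $t\ge t_1$, and freeze $A=F'(v(t))$. Below, $\omega$ and $\lambda$ without argument are taken at time $t$. In both cases $\lambda/(1+\lambda)\le K\omega/a$. The operator $w\mapsto Dw+\lambda(\cdot)w(0)$ multiplies Laplace transforms by $q^\alpha$, so
\be
w(t)=\int_0^tG_A(s)f(t-s)\,ds,\qquad f(s)=F(u(s))-\lambda(s)[v(s)-u_0]-\cM v(s)-Aw(s). \label{frozen}
\ee

We first bound $G_A$. In the region of Eq.(\ref{gap}),
\[
\|(\sigma-A)^{-2}\|\le K\psi(|\sigma|),\qquad\psi(r)=\frac{(\omega+r)(1+r)}{(\omega+r^2)^2}.
\]
For bounded $\sigma$ this follows by differentiating $\operatorname{adj}(\sigma-A)/\Delta(\sigma)$ and using $|\Delta'|\le K(\omega+|\sigma|)$. For large $\sigma$ it follows from the Neumann series.

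Fix $\theta\in(\pi/2,\pi)$ with $\alpha\theta\le\theta_0$, taking $\theta=3\pi/4$ in case (i). Let $\mathcal C$ be the boundary of $\{|q|\ge1,\ |\arg q|\le\theta\}$. For $s\le t$ we have $s^{-\alpha}\ge\lambda$, so the Laplace inversion contour can be moved to $\mathcal C/s$ without crossing a pole. One integration by parts gives
\[
G_A(s)=\frac{\alpha s^{-1-\alpha}}{2\pi i}\int_{\mathcal C}e^qq^{\alpha-1}\,(s^{-\alpha}q^\alpha-A)^{-2}\,dq .
\]
Since $\psi(mr)\le m^2\psi(r)$ for $m\ge1$, we get $|G_A(s)|\le K\alpha s^{-1-\alpha}\psi(s^{-\alpha})$. Now $\int_0^\infty\psi\,dr\le K/\omega$ and $\psi(r)\le K(\omega+r)/[\omega^2(1+r)^3]$. Therefore
\be
\int_0^t|G_A|\,ds\le\frac K\omega,\qquad\int_0^t|G_A|\,\frac st\,ds\le\frac{K\alpha\lambda}{\omega^2(1+\lambda)}\le\frac{K\varrho}{\omega},\qquad|G_A(s)|\le\frac{K\varrho}t\ \ \text{for }\tfrac t2\le s\le t. \label{G}
\ee

Assume that $|w(s)|\le\delta\omega(s)$ on $[t_1/2,t]$, with $\delta\le1$. On this interval Eq.(\ref{qs}) holds, so $f=F(u)-F(v)-Aw-\cM v$ and
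\[
|f(s)|\le K(\delta^2+\varrho)\,\omega(s)^2+K[\omega(s)-\omega]\,\omega(s).
\]
By Eq.(\ref{slow}), this gives $|f(t-s)|\le K\omega^2(\delta^2+\varrho+s/t)$ for $s\le t/2$. It also gives $|f(s)|\le K(t/s)^\alpha\omega$ on $[t_1/2,t]$. In case (ii) the latter bound holds for $s<t_1/2$ as well, since Lemma \ref{l4}(b) gives $|f(s)|\le K\eta(s)$ there. Splitting the integral (\ref{frozen}) at $t/2$ and using Eq.(\ref{G}), we obtain
\be
|w(t)|\le K(\delta^2+\varrho)\,\omega(t),
\ee
with $K$ independent of $t$, $\delta$ and $\varrho$.

Choose $\delta$ with $K\delta\le1/4$, and then $\varrho$ with $K\varrho\le\delta/4$. The assumed bound improves to $|w(t)|\le\delta\omega(t)/2$. In case (i) the assumption holds initially because $w(0)=0$ and $\omega(0)=1$. In case (ii) it holds on $[t_1/2,t_1]$ for large $a$, by Lemma \ref{l4}(c). By continuity it holds for all later times. Hence $u(t)=v(\infty)+O(t^{-\alpha})$, which proves Theorem \ref{t3}.\hfill$\square$

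\section{Conclusions}

Memory and Kerr nonlinearity together saturate any amount of gain. The linear fractional dimer and the standard nonlinear dimer both have unbounded solutions, while the fractional nonlinear dimer has none. Its long-time power is $O(1/\chi)$, which explains why the trapped fraction in Ref.~\cite{molina} falls off at large nonlinearity.

For every order $\alpha$ and weak gain/loss there is a transition. The excitation decays completely for $\chi<\chi_c$, and for large $\chi$ it converges to the state (\ref{limit}), which does not depend on $\alpha$. That state has intensity $\sqrt{V^2-\epsilon^2}/\chi$ on both sites. What looks like selftrapping when only the initial site is observed is therefore capture by the zero-frequency mode of the dimer. For $-V<\epsilon\le0$, Theorems \ref{t2}(a) and \ref{t3}(i) show that $\chi_c$ is the best threshold for this capture that holds for all orders. Without gain and loss it equals $4V$.

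Some questions remain open. At a fixed order we have not located the transition exactly, nor shown that the trapping values of $\chi$ form a half-line. The dichotomy of Theorem \ref{t2}(b) is proved only for $|\epsilon|\le c_*(1-\alpha)V$. In the broken phase we have shown that the motion is bounded, but have not identified its limit.

\end{document}
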